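# The spaces to which the Myhill isomorphism theorem generalizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myhill's isomorphism theorem is constructive, and Bauer asked which sets other than $\mathbb N$ satisfy it. We answer this for all $T_0$ spaces, by characterizing those that have the Myhill property in every sheaf topos over a space. Among $T_1$ spaces and compact spaces, they are exactly the finite spaces and the countable discrete ones. The positive half rests on an extension of Higgs's involution theorem from $\Omega$ to all finite spaces.

We also show that $\mathbb N_\infty$ is the only further metrizable space with the $\neg\neg$ Myhill property, and we settle two questions of Pradic. The Myhill property does not imply the strong Myhill property. For $2^{\mathbb N}$ and $\mathbb N^{\mathbb N}$, both are equivalent to the decidability of images of injections, which does not follow from $\mathsf{LPO}$.

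---

Two sets of natural numbers that reduce to each other through injections differ by a permutation of $\mathbb N$ [Myh55]. This theorem of Myhill has a constructive proof, whereas the Cantor–Bernstein theorem implies excluded middle [PB19]. Bauer asked which other sets can play the role of $\mathbb N$. We use the terminology of Pradic [Pra25].

**Definition 1.** An *instance* on a set $X$ consists of subsets $A,B\subseteq X$ and injections $f,g:X\to X$ with $f^{-1}(B)=A$ and $g^{-1}(A)=B$. A *solution* is a bijection $h:X\to X$ with $h(A)=B$.

The set $X$ has the *Myhill property* if every instance has a solution. It has the $\neg\neg$ *Myhill property* if this holds whenever $A$ and $B$ are $\neg\neg$-stable. It has the *strong Myhill property* if, for all injections $f,g:X\to X$, there is a bijection $h$ such that
$$\forall x\in X.\ \exists m\in\mathbb N.\quad h(x)=f(gf)^m(x)\ \ \text{ or }\ \ x=g(fg)^m(h(x)).$$

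The strong property implies the plain one, which implies the $\neg\neg$ one. Discrete enumerable sets have the Myhill property [FJS23], and so do subfinite sets [Pra25]. Pradic showed that the set $\mathbb N_\infty$ of conatural numbers has the $\neg\neg$ Myhill property under Markov's principle. She also showed that the Myhill property is unprovable for $\mathbb N_\infty$, $2^{\mathbb N}$, $\mathbb N^{\mathbb N}$ and several related spaces. Her work leaves three questions open.

1. Which sets have the Myhill property, beyond this list of examples?
2. Does the Myhill property imply the strong Myhill property?
3. How strong is the Myhill property for $2^{\mathbb N}$ and $\mathbb N^{\mathbb N}$?

We answer the first question for topological spaces, and the other two in full.

Given spaces $X$ and $T$, say that $X$ has a property *over* $T$ if the sheaf of continuous $X$-valued functions has it in the internal logic of $\mathrm{Sh}(T)$. This sheaf interprets the usual constructive definitions of $\mathbb N$, $\mathbb N_\infty$, $2^{\mathbb N}$, $\mathbb N^{\mathbb N}$ and the Dedekind reals. Sierpiński space gives the set $\Omega$ of truth values, and the Scott topology gives $\mathcal P(\mathbb N)$. A failure over some $T$ is therefore an unprovability result.

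**Definition 2.** The *type* of a minimal point of a poset is the set of points strictly above it. A minimal point is *abundant* if infinitely many minimal points share its type. The poset is *tame* if the following hold.

- **(T1)** It is countable, and only finitely many points are non-minimal.
- **(T2)** Suppose that $a,b$ are minimal, $a$ is abundant, $e>a$ and $e\not>b$. Then there is $e'$ with $e'>b$ and $e'\not>a$ that lies below every common upper bound of $b$ and $e$.

A space is *tame* if its open sets are the upward closed sets of a tame partial order.

**Theorem 3.** For a $T_0$ space $X$, the following are equivalent:

1. $X$ has the strong Myhill property over every $T$;
2. $X$ has the Myhill property over every $T$;
3. $X$ has the Myhill property over every $T$ that validates Markov's principle and dependent choice;
4. $X$ is tame.

The proof of $(4)\Rightarrow(1)$ is constructive, so it applies in any topos with a natural numbers object. For most spaces of interest the answer takes a simpler form.

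**Corollary 4.** Let $X$ be a $T_0$ space that is $T_1$, compact, or of the form $Z\times Z$. Then $X$ has the Myhill property over every $T$ if and only if it is finite, or countable and discrete.

*Proof.* Finite and countable discrete spaces are tame. Conversely, let $X$ be tame. If it is $T_1$, its order is trivial. If it is compact, it is covered by finitely many finite open sets. If $X=Z\times Z$ and $b\in Z$ is not closed, then no $(b,z)$ is closed, so $Z$ is finite. ∎

Thus the Myhill property is unprovable for $\mathbb R$, the circle, $\mathcal P(\mathbb N)$ and $\Omega\times\mathbb N$, but provable for $\Omega^n$. It is also provable for the space obtained by putting one point above a countably infinite antichain. It is lost when an isolated point is added to that space.

Section 2 proves the negative half of Theorem 3, and Section 3 the positive half. Section 4 treats the $\neg\neg$ Myhill property and answers the third question. Section 5 answers the second question negatively.

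**Foundational and notational preliminaries.** Constructive arguments take place in the internal logic of a topos with natural numbers [MM92]. Models are built in ZFC. Countable sets may be finite.

We regard $\mathbb N_\infty$ as the set of binary sequences with at most one $1$. The principle $\mathsf{LPO}$ says that a binary sequence is $0^\omega$ or contains a $1$. The principle $\mathsf{WLPO}$ says that it is $0^\omega$ or it is not. Markov's principle $\mathsf{MP}$ says that a binary sequence other than $0^\omega$ contains a $1$. We write $\mathsf{DC}$ for dependent choice.

Spaces carry their specialization order, so ${\downarrow}b$ is the closure of $b$ and the closed points are the minimal ones.

## 1 Background

### 1.1 Sheaves over a filter

Let $\mathcal F$ be a proper filter on a set $D$. "Almost all $d$" means all $d$ in some member of $\mathcal F$. Topologize $T=D\cup\{*\}$ so that the points of $D$ are isolated and the neighbourhoods of $*$ are the sets $E\cup\{*\}$ with $E\in\mathcal F$.

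The sheaf of continuous maps into $X$ has stalk $X$ at each $d\in D$. We call the elements of its stalk at $*$ *germs*. Working stalk by stalk gives the following descriptions.

- An injection of this sheaf into itself consists of injections $f_d:X\to X$ and an injection $f_*$ on germs, such that $f_*(x)(d)=f_d(x(d))$ for almost all $d$.
- A subset consists of sets $A_d\subseteq X$ and any set $A_*$ of germs $x$ that satisfy $x(d)\in A_d$ for almost all $d$. It is $\neg\neg$-stable exactly when $A_*$ contains all such germs.

Preimages are computed stalkwise. If $X$ has the Myhill property over $T$, then every instance has a solution on a neighbourhood of $*$. Such a solution consists of compatible bijections $h_*$ and $h_d$, for almost all $d$, which carry the stalks of $A$ onto those of $B$.

**Lemma 5.** If some point $d_0$ belongs to every member of $\mathcal F$, then $\mathrm{Sh}(T)$ validates $\mathsf{MP}$ and $\mathsf{DC}$.

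*Proof.* The logic is classical at isolated points. A germ $p$ with values in $2^{\mathbb N}$ has $p(*)=p(d_0)$. If $p\ne0^\omega$ holds near $*$, then $p(d_0)$ contains a $1$, and so $p$ has a $1$ in that position near $*$. This gives $\mathsf{MP}$.

Every open cover of an open subset of $T$ has a refinement by disjoint open sets. Local witnesses can therefore be glued into a single section, and iterating this gives $\mathsf{DC}$. ∎

### 1.2 Ideals and their values

This subsection is constructive. A tame poset $P$ is determined by its finitely many non-minimal points and the multiplicity, in $\mathbb N\cup\{\infty\}$, of each type. We may thus regard $P$ as a decidable subset of $\mathbb N$ with a decidable order.

Let $\mathrm{Idl}(P)$ be the set of *ideals* of $P$, that is, its inhabited, directed, downward closed subsets. Classically every ideal of $P$ is principal. It follows that, in $\mathrm{Sh}(T)$, the object $\mathrm{Idl}(P)$ is the sheaf of continuous maps into $P$.

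Let $I,J$ be ideals and let $\varphi$ be a proposition that implies $I\subseteq J$. Then
$$I\triangleright_\varphi J\ :=\ I\cup\{c\in J\mid\varphi\}$$
is an ideal, and it equals $J$ if $\varphi$ holds. We write $x^a$ for ${\downarrow}a\triangleright_{a\in x}x$. This ideal contains $a$, and it equals $x$ if $a\in x$.

We will repeatedly use the intuitionistic tautology
$$\big((\varphi\vee(\varphi\Rightarrow q))\Rightarrow q\big)\Rightarrow q.$$
It says that, *when proving $q$*, we may assume $\varphi\vee(\varphi\Rightarrow q)$ for any finite list of propositions $\varphi$.

Fix a finite upward closed set $Q\subseteq P$ that contains all non-minimal points.

**Definition 6.** A point $a$ is a *$q$-value* of an ideal $x$ if $a\in x$ and, for each $b\in x$, either $b\le a$ or $q$ holds.

**Lemma 7.**

1. If $c\in x\vee(c\in x\Rightarrow q)$ for every $c\in Q$, then $x$ has a $q$-value. So, when proving $q$, we may assume that any given ideal has one.
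2. Two $q$-values of $x$ are equal, or $q$ holds.
3. If $x$ and $y$ have a common $q$-value and $q$ implies $x=y$, then $x=y$.

*Proof.* For (1), take $a\in x$ above all the $c\in Q$ for which the first alternative was obtained. Given $b\in x$, take an upper bound $c\in x$ of $a$ and $b$. If $c=a$, then $b\le a$. Otherwise $c\in Q$ and $c\not\le a$, so the second alternative gives $q$.

Item (2) is antisymmetry. For (3), let $a$ be the common value. Any $b\in x$ satisfies $b\le a$ or $q$, and in both cases $b\in y$. The converse inclusion is symmetric. ∎

## 2 Negative results about the Myhill property

We prove $(3)\Rightarrow(4)$ in Theorem 3 with four constructions. Throughout, $X$ is a $T_0$ space.

### 2.1 Points with no finite neighbourhood

Realizability arguments like those of [Pra25] need suitable continuous injections. These may not exist: every continuous injection of the circle into itself is onto. We use instead families of discontinuous injections that converge to the identity.

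We approach $*$ from two directions. A set of germs can then encode a bipartite graph, and any solution has to be a graph isomorphism.

**Lemma 8.** If some point of $X$ has no finite neighbourhood, then the Myhill property fails for $X$ over a space that validates $\mathsf{MP}$ and $\mathsf{DC}$.

*Proof.* Let $x^*$ be such a point. There is a non-principal ultrafilter $\mathcal U$ on $X$ containing all its neighbourhoods. Let $I$ be the set of finite families of open sets, directed by inclusion.

For $i\in I$, exactly one atom of the Boolean algebra generated by $i$ belongs to $\mathcal U$. This atom is infinite, so we can choose an injective sequence $s_i$ in it. If $V\in i$, the range of $s_i$ is contained in $V$ or disjoint from $V$. It is contained in $V$ when $x^*\in V$.

Let $D=(I\times\{L,R\})\cup\{d_0\}$, with the filter generated by the sets
$$\{(i,\epsilon)\mid i\supseteq i_0,\ \epsilon\in\{L,R\}\}\cup\{d_0\}\qquad(i_0\in I).$$
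Lemma 5 applies. Let $\sigma_i:X\to X$ send each $s_i(n)$ to $s_i(n+1)$ and fix all other points. Put
$$f_{(i,R)}=\sigma_i,\qquad g_{(i,L)}=\sigma_i,$$
and let every other $f_d$ and $g_d$ be the identity. Each open set is preserved by almost all of these maps. So applying them to a germ, and keeping its value at $*$, produces a germ. This defines injections $f$ and $g$.

For $m,n\in\mathbb N$, let $[m,n]$ be the germ with value $s_i(m)$ at $(i,L)$, value $s_i(n)$ at $(i,R)$, and value $x^*$ at $d_0$ and $*$. Then
$$f_*[m,n]=[m,n+1],\qquad g_*[m,n]=[m+1,n].$$
No germ is sent to $[m,0]$ by $f_*$, or to $[0,n]$ by $g_*$. Hence we obtain an instance by setting $A_d=B_d=X$ and
$$A_*=\{[m,n]\mid m-n\in\{0,1\}\},\qquad B_*=\{[m,n]\mid n-m\in\{0,1\}\}.$$

Call two germs *adjacent* if they are distinct but agree at $(i,L)$ for all sufficiently large $i$. A solution preserves and reflects adjacency, because the maps $h_d$ are bijections. Every element of $B_*$ is adjacent to another one, since $[m,m]$ is adjacent to $[m,m+1]$. But $[0,0]$ is adjacent to no element of $A_*$. So there is no solution. ∎

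### 2.2 Spaces with too many points

**Lemma 9.** If $X$ has infinitely many non-closed points, then the Myhill property fails for $X$ over Sierpiński space.

*Proof.* Here $D=\{d_0\}$, and a germ is a pair $(a,b)$ with $a\le b$, where $b$ is the value at $d_0$. Choose distinct points $b_0,b_1,\dots$ such that the cardinalities $|{\downarrow}b_n|$ are non-decreasing and $b_n$ is non-closed for $n\ge1$. If $X$ has a closed point, take $b_0$ closed.

If $b_0$ is closed, put $C_n={\downarrow}b_n$. Otherwise $X$ has no closed point, so all the sets ${\downarrow}b_n$ are infinite. In that case put $C_0=\emptyset$ and $C_n=\{b_n\}$ for $n\ge1$. In both cases $|C_n|\ne|C_0|$ for $n\ge1$, and there are injections $\varphi_n:{\downarrow}b_n\to{\downarrow}b_{n+1}$ with $\varphi_n^{-1}(C_{n+1})=C_n$.

Let $f=g$ send $b_n$ to $b_{n+1}$ at $d_0$, send $(a,b_n)$ to $(\varphi_n(a),b_{n+1})$ at $*$, and fix everything else. Let $A$ consist of the points $b_n$ and the germs $(a,b_n)$ with $n$ even and $a\in C_n$. Define $B$ in the same way with $n$ odd.

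This is an instance. A solution would send $b_0$ to some $b_n$ with $n$ odd and induce a bijection $C_0\to C_n$, which is impossible. ∎

**Lemma 10.** Let $X$ be uncountable. Suppose that $X$ is metrizable, or that it has finitely many non-closed points and its open sets are the upward closed sets. Then the $\neg\neg$ Myhill property fails for $X$ over a space that validates $\mathsf{LPO}$ and $\mathsf{DC}$.

*Proof.* Let $D=\omega_1\cup\{d_0\}$, with the filter of co-countable sets containing $d_0$. This filter is closed under countable intersections. So germs with values in a metrizable space are constant, and $\mathsf{LPO}$ holds. Under either hypothesis on $X$, each germ takes only finitely many values near $*$.

Choose distinct points $a_\alpha$ ($\alpha<\omega_1$) and $c_n,e_n$ ($n\in\mathbb N$). In the second case, choose them minimal and of the same type. Let $f_{d_0}$ send each $c_n$ to $c_{n+1}$, and let $g_{d_0}$ send each $e_n$ to $e_{n+1}$; both fix all other points. Let $f_\alpha$ and $g_\alpha$ agree with $f_{d_0}$ and $g_{d_0}$, except that
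$$f_\alpha(a_\alpha)=c_0,\qquad g_\alpha(a_\alpha)=e_0.$$
A germ $x$ has $x(\alpha)\neq a_\alpha$ for almost all $\alpha$. So these maps define injections, which act on germs by composition with $f_{d_0}$ and $g_{d_0}$.

Put $C=\{c_n\mid n\in\mathbb N\}$. Take the $\neg\neg$-stable subsets with $A_\alpha=C\cup\{a_\alpha\}$, $A_{d_0}=C$ and $B_d=C$ for all $d$. They form an instance with $f$ and $g$. Both $A_*$ and $B_*$ consist of the constant germs with values in $C$.

The inverse of a solution would permute these countably many germs. So $h_\alpha^{-1}(C)\subseteq C$ for almost all $\alpha$, which contradicts $h_\alpha^{-1}(C)=A_\alpha$. ∎

### 2.3 Failure of the second tameness condition

**Lemma 11.** Let $X$ be the space of a poset that satisfies (T1) but not (T2). Then the Myhill property fails for $X$ over a finite space.

*Proof.* Let $a,b,e$ violate (T2). Let $S$ be the finite set of common upper bounds of $b$ and $e$, and let $L$ be the set of lower bounds of $S$. Put $a_0=b$, and let $a_1,a_2,\dots$ be distinct minimal points with the type of $a$.

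All the $a_n$ lie in $L$, and every point of $L$ strictly above $b$ is above $a$. So the injection $\varphi:L\to L$ that sends each $a_n$ to $a_{n+1}$ and fixes all other points is monotone. Since $e\in L$, we also have
$$|{\uparrow}a_0\cap L|<|{\uparrow}a_n\cap L|\qquad(n\ge1).\tag{1}$$

Let $T$ be the poset with a least point $w$, two incomparable points $w_1,w_2$ above it, and above both an antichain of points $m_c$ for $c\in S$. The stalk at $t\in T$ is the set of monotone maps ${\uparrow}t\to X$.

Call an element $x$ of the stalk at $w$, $w_1$ or $w_2$ *special* if $x(m_c)=c$ for all $c\in S$. Its remaining values then lie in $L$. Let $f=g$ apply $\varphi$ to these remaining values when $x$ is special, and fix all other elements of all stalks. This is an injection.

Let $A$ have stalk $\{c\}$ at $m_c$ and empty stalk at $w$. Let its stalk at $w_i$ consist of the special maps whose value at $w_i$ is $a_n$ with $n$ even. Define $B$ in the same way with $n$ odd. This is an instance.

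A solution near $w$ is defined on all of $T$. At $w_1$ it sends the special map with value $a_0$ to the special map with value $a_n$, for some odd $n$. It then induces a bijection between their extensions to $w$. But the special map with value $a_m$ has exactly $|{\uparrow}a_m\cap L|$ extensions: the value at $w$ must be $a_m$, and the value at $w_2$ is any point of ${\uparrow}a_m\cap L$. This contradicts (1). ∎

*Proof of $(3)\Rightarrow(4)$ in Theorem 3.* Sheaves on a finite space form a presheaf topos, so they validate $\mathsf{LPO}$ and $\mathsf{DC}$. Hence all four lemmas apply. By Lemma 8, each point has a least open neighbourhood, so the open sets are exactly the upward closed sets. Lemmas 9 and 10 give (T1), and Lemma 11 gives (T2). ∎

## 3 Positive results for tame spaces

This section is constructive. Let $P$ be tame, let $X=\mathrm{Idl}(P)$, and let $Q$ be as in Section 1.2. Write $Y$ for the set of ideals that meet $Q$. Put $k=|Q|$ and $K=(k!)^{k+1}$.

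### 3.1 Higgs's theorem for finite spaces

Higgs showed that every injection $\Omega\to\Omega$ is an involution (see [Joh79]). We need a version for arbitrary finite posets, which we have not found in the literature. The idea is that an injection cannot decrease the number of points in an ideal, in the weak sense of the next lemma. Fix an injection $F:X\to X$.

**Lemma 12.** Let $x$ be an ideal, let $b_1,\dots,b_r$ be distinct points below $a$, and put $z_i={\downarrow}b_i\triangleright_q x^a$. When proving $q$, we may assume that the ideals $F(z_i)$ have pairwise distinct $q$-values. If $q$ holds and $a\in x$, then these values all belong to $F(x)$.

*Proof.* Assume that the $F(z_i)$ have $q$-values. If $q$ holds, the $z_i$ all equal $x^a$, which gives the last claim.

Suppose that two of the values agree, for indices $i\ne j$. Lemma 7(3) gives $F(z_i)=F(z_j)$, hence $z_i=z_j$. Then $b_i$ and $b_j$ are both $q$-values of this ideal, so $q$ holds and we are done. ∎

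**Lemma 13.** For every $x\in X$ there is a finite list $Z$ of ideals with the following property. If $x\in Y$, and $F(z)\in Y$ for each member $z$ of $Z$ that lies in $Y$, then $F^K(x)=x$.

*Proof.* Put $y_i=F^i(x)$, and let $q$ be the proposition $y_K=y_0$. Let $Z$ consist of $y_0,\dots,y_K$ and the ideals ${\downarrow}b\triangleright_q y_i^a$, for $i<K$ and $b\le a$ in $Q$. Assume the hypotheses, so that $y_0,\dots,y_K\in Y$. Our goal is $q$. Note that a $q$-value of an ideal in $Y$ belongs to $Q$, unless $q$ holds.

We use the following observation twice.

> $(\ast)$ If a proposition $p$ implies $y_m=y_0$, and $y_0,y_m,\dots,y_{km}$ have $p$-values in $Q$, then $y_{k!\,m}=y_0$.

Indeed, two of these $k+1$ ideals have the same value, so they are equal by Lemma 7(3). Injectivity of $F$ gives $y_{jm}=y_0$ for some $1\le j\le k$.

Let $\rho(a)=|Q\cap{\downarrow}a|$. Let $R_r(i)$ say that $y_i$ contains some $a\in Q$ with $\rho(a)\ge r$. For each $i<K$ and $a\in Q$, apply Lemma 12 to $y_i$ and the points of $Q$ below $a$. We may assume that the resulting values lie in $Q$.

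Suppose for the moment that $q$ holds. If $i<K$ and $a\in y_i\cap Q$, then $y_{i+1}$ contains $\rho(a)$ distinct points of $Q$, and hence an upper bound of them. So $R_r(i)$ implies $R_r(i+1)$. The sequence $(y_i)$ has period $K$, so $R_r(i)$ does not depend on $i$; call it $R_r$.

Still supposing $q$, we prove by induction on $j\le k$ that
$$R_{k+1-j}\ \Longrightarrow\ y_{(k!)^j}=y_0 .$$
For $j=0$ the premise is false. For the step, assume $R_{k-j}$ and let $p$ be the proposition $y_{(k!)^j}=y_0$. Take any $i$, and $a\in y_i\cap Q$ with $\rho(a)\ge k-j$. Given $b\in y_i$, choose an upper bound $c\in y_i$ of $a$ and $b$. Either $c=a$, or $\rho(c)\ge k+1-j$ and the induction hypothesis gives $p$. Thus $a$ is a $p$-value of $y_i$, and $(\ast)$ completes the step.

Since $x\in Y$, the proposition $R_1$ holds. We have therefore shown that $q$ implies $y_m=y_0$, where $m=(k!)^k$. As $km\le K$, we may assume that $y_0,y_m,\dots,y_{km}$ have $q$-values in $Q$. Now $(\ast)$ gives $y_K=y_0$. ∎

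**Theorem 14.** Let $P$ be a finite poset with $k$ points. Every injection $F:\mathrm{Idl}(P)\to\mathrm{Idl}(P)$ satisfies $F^{(k!)^{k+1}}=\mathrm{id}$. In particular, every injection $\Omega^n\to\Omega^n$ is a bijection.

*Proof.* Apply Lemma 13 with $Q=P$, so that $Y=X$. For the last claim, $\Omega^n\cong\mathrm{Idl}(2^n)$. ∎

From now on, $Q$ is exactly the set of non-minimal points. An ideal that contains two distinct points then lies in $Y$.

**Lemma 15.** Let $x\in X$. When proving any proposition $q$, we may assume
$$q\Rightarrow\big(x\in Y\Rightarrow F^K(x)=x\big).$$

*Proof.* Take the list $Z$ from Lemma 13. For each $z$ in $Z$ and each $a\in Q$, apply Lemma 12 to $z$ and two distinct points below $a$. If $q$ holds and $a\in z$, then $F(z)$ contains two distinct points, so it lies in $Y$. Thus $q$ implies the condition on $Z$ in Lemma 13. ∎

### 3.2 Tame spaces have the strong Myhill property

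**Theorem 16.** If $P$ is tame, then $\mathrm{Idl}(P)$ has the strong Myhill property.

This gives $(4)\Rightarrow(1)$ in Theorem 3. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.

Fix injections $f,g:X\to X$. The plan is to label the vertices of their bipartite graph by natural numbers and then run Myhill's back-and-forth construction. Labels will be ambiguous only on components that consist of a single pair of vertices, where there is nothing to choose.

Replace $g$ by $g(fg)^{K-1}$. This only strengthens the required conclusion, and it replaces $gf$ and $fg$ by their $K$-th powers. A *vertex* is an element of $X+X$, that is, an ideal together with a side. Let $s$ be the injection on vertices that applies $f$ from left to right and $g$ from right to left.

Call a vertex $v$ *fixed* if $s^2v=v$, and write $q_v$ for this proposition. By injectivity, $q_v$ is equivalent to $q_{sv}$. Lemma 15 now reads as follows.

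> **(R)** When proving $G$, we may assume that $G$ implies that a given vertex is fixed if it meets $Q$.

A *value* of $v$ is a $q_v$-value. A *label* of $v$ is a natural number that codes its side and one of its values. By Lemma 7, two labels of $v$ agree unless $q_v$ holds. By the same lemma, $v=s^jv$ whenever these two vertices share a label.

**Lemma 17.** Every vertex has a label.

*Proof.* For $c\in Q$, let $G$ be $c\in v\vee(c\in v\Rightarrow q_v)$. To prove $G$, apply (R) to $v$. Then $c\in v$ implies $G$, and hence $q_v$. So $G$ holds, and Lemma 7(1) applies. ∎

We also have to search backwards along $s$. This is where (T2) is used.

**Lemma 18.** Let $v$ be a vertex, $j\ge1$ and $n$ a label. Let $E$ say that there is a vertex $u$ with label $n$ and $s^ju=v$. Then $E\vee(E\Rightarrow q_v)$.

*Proof.* Write $q$ for $q_v$ and $G$ for the goal. Each of $E$ and $q$ implies $G$.

*Reductions.* Replacing $(v,j)$ by $(s^iv,j+i)$ changes neither $E$ nor $q$, so we may take $j$ even. Let $r$ be the finite number of points of $P$ that are not abundant minimal points. Choose values for $v,s^2v,\dots,s^{2r}v$.

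If two of these values agree, then $v$ is periodic. It then has a $j$-th predecessor, and comparing a label of that predecessor with $n$ proves $G$. Otherwise, moving $v$ forward again, we may assume that $v$ has an abundant minimal value $a$.

We may assume that $s^2v$ has a value other than $a$, since $q$ holds otherwise. We may assume that $n$ codes the side of $v$, since $E$ is false otherwise. Let $x$ be the ideal of $v$, let $b$ be the point coded by $n$, and let $F:X\to X$ be the restriction of $s^j$ to this side. As $a$ is minimal,
$$q\iff x\text{ contains a point other than }a\iff x\text{ contains a point }e>a.\tag{2}$$

*The only candidate.* Put $y={\downarrow}b\triangleright_{q\wedge b\in x}x$, which has $q$-value $b$. Suppose that $u$ witnesses $E$. Then $q$ implies $u=x$ and $b\in x$, so $u=y$ by Lemma 7(3). Hence
$$E\ \Longrightarrow\ F(y)=x\ \text{ and }\ (q\Rightarrow b\in x).\tag{3}$$
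If $b\in Q$, apply (R) to $y$. Then $E$ implies that $y$ is fixed, and hence $q$, which proves $G$. So assume that $b$ is minimal.

*We may assume that $q$ implies $b\in x$.* For each $e>a$ with $e\not>b$, take $e'$ as in (T2) and put
$$z_e=({\downarrow}b\triangleright_{e\in x}{\downarrow}e')\triangleright_{q\wedge b\in x}x .$$
This is well formed: if $x$ contains $b$ and $e$, it contains a common upper bound of them, and so contains $e'$. If $E$ holds, then $e\in x$ implies $q\wedge b\in x$ by (2) and (3). So $E$ implies $z_e=y$ and $F(z_e)=x$.

Apply (R) to $z_e$, and pick a point of $F(z_e)$. If it differs from $a$, then $E$ implies $q$ by (2), and we are done. So assume $a\in F(z_e)$.

Now suppose $e\in x$. Then $q$ and $G$ hold, and $e'\in z_e$. So $z_e$ is fixed and contains $a$. Since $a$ is below neither $b$ nor $e'$, this forces $b\in x$.

The implication $e\in x\Rightarrow b\in x$ is trivial when $e>b$, so it now holds for all $e>a$. By (2), $q$ implies $b\in x$. Therefore $q$ implies $y=x=F(y)$.

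*Conclusion.* By Lemma 17, $F(y)$ has a value $a'$. If $a'\ne a$, then $E$ implies $q$ by (2) and (3). Suppose $a'=a$.

If $y$ is fixed, then $a\in y$, so either $q$ holds or $a=b$. In the latter case $y=x$ by Lemma 7(3), and $q$ holds again. Thus $a$ is a $q$-value of $F(y)$. Lemma 7(3) gives $F(y)=x$, and so $y$ witnesses $E$. ∎

*Proof of Theorem 16.* The *component* of $v$ consists of the vertices $w$ with $w=s^jv$ or $v=s^jw$ for some $j$. All its vertices share the same proposition $q=q_v$. If $q$ holds, the component is $\{v,sv\}$.

We define increasing sets $I_n$ of unordered pairs of vertices. At stage $n$, call $v$ *taken* if it occurs in $I_n$, and *free* if its being taken implies $q_v$. Let $I_0$ contain $\{v,sv\}$ whenever $v$ is fixed. To obtain $I_{n+1}$, add $\{v,s^jv\}$ whenever:

- $v$ is free and has label $n$;
- $j\le2n+1$ is odd and $s^jv$ is free;
- $s^iv$ is taken for every odd $i<j$.

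A component has at most one vertex with label $n$, and $j$ is unique unless $q$ holds. So each stage adds at most one pair to each component. That pair consists of free vertices, so if it meets an earlier pair, then $q$ holds and the two pairs coincide. Hence each $I_n$ is a matching.

By induction on $n$, every vertex $w$ is taken or free at stage $n$. Indeed, $w$ can enter $I_{n+1}$ as the vertex $v$ or as the vertex $s^jv$, for one of finitely many $j$. By Lemmas 17 and 18 and the induction hypothesis, each of these possibilities either holds or implies $q_w$.

Finally, a vertex $v$ with label $n$ is taken at stage $n+1$. We may assume that it is free at stage $n$. Examine $sv,s^3v,\dots,s^{2n+1}v$ in order. If we find a free one, a pair containing $v$ is added.

Otherwise these $n+1$ vertices are all taken at stage $n$. At most $n$ pairs have been added to the component, so either $q$ holds or two of these vertices coincide. In the second case the component is a cycle, and every vertex on the side opposite to $v$ is taken. Comparing labels, we either obtain $q$ or determine the number of vertices on each side. These two numbers are equal, so the pigeonhole principle shows that $v$ is taken or $q$ holds. If $q$ holds, $v$ is taken from the start.

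Thus $\bigcup_nI_n$ is a perfect matching whose pairs have the form $\{v,s^jv\}$ with $j$ odd. It is the graph of the required bijection. ∎

## 4 The $\neg\neg$ Myhill property

### 4.1 The conatural numbers are the only further metrizable example

**Theorem 19.** A metrizable space $X$ has the $\neg\neg$ Myhill property over every $T$ that validates $\mathsf{MP}$ if and only if it is countable and discrete, or homeomorphic to $\mathbb N_\infty$.

The counting argument below adapts Pradic's treatment of $2\times\mathbb N_\infty$ [Pra25, §4.2].

*Proof.* Sufficiency follows from Theorem 3 and from Pradic's theorem that $\mathsf{MP}$ implies the $\neg\neg$ Myhill property for $\mathbb N_\infty$ [Pra25, §3.2]. For necessity, Lemma 10 lets us assume that $X$ is countable, and hence zero-dimensional. Suppose that $X$ is neither discrete nor homeomorphic to $\mathbb N_\infty$.

*A line of clopen sets.* We claim that there are pairwise disjoint, pairwise homeomorphic, non-empty clopen sets $K_n$, for $n\in\mathbb Z$, with two properties:

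- as $n\to-\infty$, they converge to a point $x^*$;
- as $n\to+\infty$, they converge to another point or form a locally finite family.

Suppose first that the isolated points are not dense. Then some non-empty open set has no isolated points. Choose disjoint clopen subsets of it that shrink towards two distinct points. All of them are homeomorphic to $\mathbb Q$, as is every non-empty countable metrizable space without isolated points [Sie20].

Suppose instead that the isolated points are dense, and take a sequence of them converging to a non-isolated point $x^*$. Some neighbourhood of $x^*$ misses infinitely many isolated points, since otherwise $X\cong\mathbb N_\infty$. Those points contain a convergent sequence or an infinite closed discrete set. So we can take the $K_n$ to be singletons. This proves the claim.

*The instance.* Fix homeomorphisms $K_n\to K_{n+1}$, and points $a_n\in K_n$ that correspond under them. Let $D=\mathbb N\cup\{d_0\}$, with the filter of cofinite sets containing $d_0$. A germ is then a convergent sequence, and its value at $d_0$ is its limit. Define the following maps, each fixing all points not mentioned.

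- $f_{d_0}$ shifts every $K_n$ to $K_{n+1}$, and $f_t$ does so for $n\ge-t$ only.
- For odd $t$, $g_t$ shifts $K_n$ to $K_{n-1}$ for $n\le-t$. Every other $g_d$ is the identity.

The maps $f_t$ and $g_t$ converge uniformly to the continuous maps $f_{d_0}$ and $g_{d_0}$, so they define injections. Take the $\neg\neg$-stable subsets with $A_{d_0}=B_{d_0}=\{a_n\mid n\in\mathbb Z\}\cup\{x^*\}$ and
$$A_t=\{a_n\mid n\ge-t\},\qquad B_t=\begin{cases}A_t&t\text{ even},\\A_t\setminus\{a_{-t}\}&t\text{ odd}.\end{cases}$$
This is an instance.

*There is no solution.* Let $h$ be one. Whenever $x_t\to x$, we have $h_t(x_t)\to h_{d_0}(x)$. By metrizability, each neighbourhood of $h_{d_0}(x)$ therefore contains $h_t(W)$ for some neighbourhood $W$ of $x$ and all large $t$. In particular $h_{d_0}$ is continuous. The same holds for the inverses.

So $h_{d_0}$ is a homeomorphism preserving $A_{d_0}$. It fixes $x^*$, the only non-isolated point of that subspace, and it permutes the $a_n$.

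Take a neighbourhood of $x^*$ that contains no $a_n$ with $n\ge0$. There is $n_0$ such that, for all large $t$ and all $n\le-n_0$, it contains $h_t(a_n)$ and $h_t^{-1}(a_n)$. For each of the finitely many $n$ with $-n_0<n<0$, the point $h_t(a_n)$ lies in $B_t$ and converges to some $a_m$. It therefore equals $a_m$ for large $t$, and likewise for $h_t^{-1}(a_n)$.

Let $\alpha$ count the points of $A_t$ of negative index that $h_t$ sends to points of non-negative index. Let $\beta$ count the same thing for $B_t$ and $h_t^{-1}$. We have shown that $\alpha$ and $\beta$ are constant for large $t$. The remaining points of negative index in $A_t$ and $B_t$ are matched by $h_t$. This gives $t-\alpha=t-\beta$ for large even $t$, and $t-\alpha=t-1-\beta$ for large odd $t$, a contradiction. ∎

### 4.2 The exact strength for Cantor space and Baire space

**Definition 20.** The principle $\mathsf{DI}(X)$ says that every injection $X\to X$ has a decidable image.

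Related existence principles occur in classical higher-order reverse mathematics and computability. See the study of Banach's theorem in [HM23] and the functional $\Omega_b$ in [NS24]. The reversal below uses the device of Pradic and Brown [PB19].

**Theorem 21.** Let $X$ be $2^{\mathbb N}$ or $\mathbb N^{\mathbb N}$. Constructively, the strong, plain and $\neg\neg$ Myhill properties for $X$ are each equivalent to $\mathsf{DI}(X)$.

*Proof.* Assume the $\neg\neg$ Myhill property, which then also holds for $X+X\cong X$. Take an injection $i:X\to X$ and a point $y\in X$. Let $\pi:X\to X$ exchange the digits $0$ and $y_n$ in each coordinate $n$, so that $\pi(z)=0^\omega$ exactly when $z=y$.

Consider the $\neg\neg$-stable sets $B=\mathsf{inr}(\mathbb N_\infty)$ and $A=\mathsf{inl}(i^{-1}\{y\})\cup B$. They form an instance with the injections
$$\begin{aligned}f(\mathsf{inl}\,x)&=\mathsf{inr}(1\,\pi(i(x))),&\qquad g(\mathsf{inl}\,x)&=\mathsf{inr}(11x),\\ f(\mathsf{inr}\,x)&=\mathsf{inr}(0x),&g(\mathsf{inr}\,x)&=\mathsf{inr}(0x).\end{aligned}$$
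Let $h$ be a solution. Then $y$ is in the image of $i$ exactly when $h^{-1}(\mathsf{inr}\,p)$ lies in the left summand for some $p\in\mathbb N_\infty$. This is decidable, by Escardó's theorem that every decidable subset of $\mathbb N_\infty$ is inhabited or empty [Esc13].

Conversely, assume $\mathsf{DI}(X)$. For $p\in2^{\mathbb N}$, the injection that interleaves its argument with $p$ has $0^\omega$ in its image exactly when $p=0^\omega$. So $\mathsf{WLPO}$ holds. Given injections $f,g$, put
$$C=X\setminus\bigcup_m g(fg)^m(X\setminus fX),\qquad C'=X\setminus\bigcup_m(fg)^m(X\setminus fX).$$
Each term of these unions is decidable by $\mathsf{DI}(X)$, so $C$ and $C'$ are decidable by $\mathsf{WLPO}$.

We have $f^{-1}(C')=C$ and $g^{-1}(C)=C'$. Since $fX$ and $gX$ are decidable, we also have $C'\subseteq fX$ and $X\setminus C\subseteq gX$. Hence the map that is $f$ on $C$ and $g^{-1}$ elsewhere is a bijection. It witnesses the strong Myhill property. ∎

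**Proposition 22.** $\mathsf{DI}(\mathbb N^{\mathbb N})$ is equivalent to $\mathsf{LPO}\wedge\mathsf{DI}(2^{\mathbb N})$. Neither conjunct implies the other, and together they do not imply excluded middle.

*Proof.* Assume $\mathsf{DI}(\mathbb N^{\mathbb N})$, and let $p\in\mathbb N_\infty$. The set $\{n0^\omega\mid p_n=1\}$ has at most one element and is decidable by $\mathsf{WLPO}$. Send it to $0^\omega$, and send every other $x$ to $1x$. Deciding whether $0^\omega$ is in the image of this injection gives $\mathsf{LPO}$.

Under $\mathsf{LPO}$ we can decide whether a binary sequence has finitely many ones, so $2^{\mathbb N}\cong\mathbb N^{\mathbb N}+\mathbb N$. Also $\mathbb N^{\mathbb N}$ has a decidable copy of $\mathbb N$, so $\mathbb N^{\mathbb N}+\mathbb N\cong\mathbb N^{\mathbb N}$. The equivalence follows.

By Lemma 10 and Theorem 21, $\mathsf{LPO}$ does not imply $\mathsf{DI}(2^{\mathbb N})$. Over Sierpiński space, $\mathbb N^{\mathbb N}$ is a constant sheaf and its injections are constant. So $\mathsf{DI}(\mathbb N^{\mathbb N})$ holds there, while excluded middle fails.

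Finally, let $\mathcal F$ be a non-principal ultrafilter on $D=\mathbb N$. The germ $d\mapsto0^d10^\omega$ witnesses the failure of $\mathsf{LPO}$. Take an injection $f$ of $2^{\mathbb N}$ defined near $*$, and a germ $y$. If $y(d)$ is in the image of $f_d$ for almost all $d$, the preimages converge along $\mathcal F$ by compactness, and they form a germ that $f_*$ sends to $y$. Otherwise $y$ is outside the image on a neighbourhood of $*$. So $\mathsf{DI}(2^{\mathbb N})$ holds. ∎

## 5 The Myhill property does not imply the strong Myhill property

The two properties single out the same spaces in Theorem 3. They also agree for countable partitioned modest sets in Kleene–Vesley realizability [Pra25, §2.1]. Nevertheless they differ.

**Theorem 23.** There is a Grothendieck topos with an object that has the Myhill property but not the strong Myhill property.

We build an object that is locally a copy of $\mathbb N$, but has so few global subsets that the identity solves every global instance. We then pass to the Freyd cover. Swan used equivariance and the Freyd cover in a similar way to show that division by two is not constructive [Swa18].

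Let $S$ be the space of injections $p:\mathbb N\to\mathbb N$ without periodic points, with the topology of pointwise convergence. The discrete group of permutations of $\mathbb N$ acts on $S$ by conjugation. Let $\mathcal E$ be the topos of equivariant sheaves on $S$, and let $W$ be $S\times\mathbb N$ with the action $\gamma\cdot(p,n)=(\gamma p\gamma^{-1},\gamma n)$.

The forgetful functor $\mathcal E\to\mathrm{Sh}(S)$ is logical and conservative, and it sends $W$ to the natural numbers object. So $W$ has the Myhill property in $\mathcal E$. Put $U_k=\{(p,n)\mid n\in p^k(\mathbb N)\}$.

**Lemma 24.** The non-empty subobjects of $W$ are exactly $U_0\supsetneq U_1\supsetneq U_2\supsetneq\cdots$.

*Proof.* Subobjects are invariant open subsets of $S\times\mathbb N$. Each $U_k$ is one, and taking $p$ to be the successor function shows that the inclusions are strict.

Let $U$ be invariant and open, with $(p,n)\in U$. There is a finite restriction $p_0$ of $p$ such that $(p',n)\in U$ for every $p'\in S$ extending $p_0$. The graph of $p_0$, together with the vertex $n$, is a finite disjoint union of directed paths. Let $k$ be the number of vertices before $n$ on its path, so that $(p,n)\in U_k$.

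Take any $(p',n')\in U_k$. Embed these paths in the graph of $p'$, sending $n$ to $n'$ and placing the other paths further along the infinite forward orbit of $n'$. Extend this embedding to a permutation $\gamma$. Then $\gamma^{-1}p'\gamma$ extends $p_0$, and invariance gives $(p',n')\in U$.

So $U_k\subseteq U$. Hence $U$ is a union of sets $U_k$, and is one of them. ∎

*Proof of Theorem 23.* The Freyd cover of $\mathcal E$ is the Grothendieck topos of triples $(Z_0,Z_1,Z_0\to\Gamma Z_1)$, where $Z_0$ is a set, $Z_1$ is an object of $\mathcal E$, and $\Gamma$ takes global sections [Joh02, A2.1.12]. The projection to $\mathcal E$ is logical, $Z_0$ is the set of global elements, and epimorphisms are detected componentwise. So a statement $\forall u\,\exists v\,\varphi(u,v)$ holds in the cover exactly when it holds in $\mathcal E$ and every global $u$ has a global witness $v$.

Take $X=(\emptyset,W,\emptyset\to\Gamma W)$. Its global endomorphisms and subobjects are those of $W$.

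A monomorphism $f:W\to W$ has some $U_j$ as its image. It induces an order isomorphism from the subobjects of $W$ to those of $U_j$. By Lemma 24, $f(U_k)=U_{k+j}$ for all $k$. Thus $U\subseteq f^{-1}(U)$ for every subobject $U$. Every global instance therefore satisfies
$$B\subseteq f^{-1}(B)=A\subseteq g^{-1}(A)=B,$$
and the identity solves it. Since $W$ has the Myhill property in $\mathcal E$, the object $X$ has it in the cover.

Now let $f=g$ be the monomorphism $(p,n)\mapsto(p,p(n))$. The strong Myhill property would give a global automorphism $h$ of $W$ such that, at each point $x$, either $h(x)=f^{2m+1}(x)$ or $x=f^{2m+1}(h(x))$ for some $m$.

As an automorphism, $h$ preserves $U_1$. Over the successor function $p$, the only point outside $U_1$ is $(p,0)$, so $h$ fixes this point. But no positive power of $f$ fixes it. ∎

## 6 Conclusion

For spaces, Bauer's question now has an exact answer. Myhill's theorem holds for countable discrete spaces by his own argument, for finite spaces because their injections are bijections, and for the combinations of the two that satisfy (T2). Among metrizable spaces, assuming Markov's principle and restricting to $\neg\neg$-stable subsets adds $\mathbb N_\infty$ and nothing else.

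We have not classified arbitrary objects of arbitrary toposes, and Theorem 23 shows that these can behave differently from spaces. Two more concrete problems remain. One is to extend Theorem 19 to all $T_0$ spaces. The other is to find the best exponent in Theorem 14: for $\Omega$ our proof gives $8$, while Higgs's theorem gives $2$.
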